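# Quantum SW curve and the Miura operator in Toda field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Fourier transform of the qq-characters of the $U(n)$ linear quiver equals the expectation value of the quantum Miura operator in the AGT dual Toda conformal block. The identity holds for every $n$, any number of gauge groups and generic $\epsilon_1,\epsilon_2$. It lifts to finite central charge a relation found by Poghossian in the Nekrasov–Shatashvili limit. We extend it to any number of currents, with Calogero–Sutherland wave functions in place of plane waves. As a consequence, blocks with arbitrary secondary fields and multi-trace chiral correlators are finite linear combinations of one another. We also obtain the quantum accessory parameters of all spins and the exact null vector decoupling equation in gauge theory terms.

**Keywords:** qq-characters, Toda field theory, AGT, Miura transformation, accessory parameters

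## 1 Introduction

The Seiberg–Witten (SW) curve [1] encodes the chiral correlators of an $\mathcal N=2$ gauge theory. In the $\Omega$-background these correlators are sums over Young diagrams [2]. The AGT correspondence [3,4] identifies the partition function of the conformal $U(n)^r$ linear quiver with an $(r+3)$-point block of $A_{n-1}$ Toda theory. In the Nekrasov–Shatashvili (NS) limit $\epsilon_1\to0$ [5], the curve becomes a difference equation, the deformed SW curve [6].

Poghossian [7] identified the Fourier transform of this difference equation with the semiclassical null vector decoupling equation of Toda theory (see also the spectral duality of [8]). This relates blocks containing one secondary field to chiral correlators. The argument relies on semiclassical factorization. The coefficients were matched explicitly for spin 2, and for spin 3 when $r=1$. The exact decoupling equation and the treatment of secondary fields at finite central charge were left open.

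Parts of this picture are known for general $\epsilon_1,\epsilon_2$. The AGT relation for primary fields is established [9,10]. The coefficients of the curve are replaced by Nekrasov's qq-characters [11], which are currents of a dual W-algebra whose rank is that of the quiver [12]. For $n=2$ the BPZ equation has been related to the gauge theory in [13]. Jeong and Nekrasov [14] derived quantized opers from the qq-characters, with applications to $n=2,3$. Chiral correlators have been represented by insertions of integrals of motion [15], and expectation values of Toda currents reproduce the SW curve when $\epsilon_{1,2}\to0$ [3,16]. To our knowledge, no exact gauge theory formula has been given for Toda currents of arbitrary spin or for general secondary fields.

In this paper we obtain such formulae. Let $\mathcal D(z)$ be the quantum Miura operator, which generates all the W-currents, and let $\chi_l$ be the fundamental qq-characters. In units $\epsilon_1+\epsilon_2=1$ we prove

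$$
\prod_{\alpha=1}^{r+1}\Big(1-\frac{z_\alpha}{z}\Big)\,\langle\!\langle \mathcal D(z)\rangle\!\rangle_{\rm Toda}
=\sum_{l=0}^{r+1}(-z)^{-l}\,\langle\chi_l\rangle_{\rm gauge}(z\partial_z).
\tag{1.1}
$$

This is the one-current case of our main result (4.6), which computes the correlator of any number of Miura operators.

Our tools have predecessors. For one $q$-deformed Miura operator, Neguţ found a Gauss factorization with the $Y$-observable as diagonal part [10] and an exchange relation with the Ext operator [17]. The rank one case underlies the Lax operator of Nazarov and Sklyanin [18], and a $q$-deformed higher rank Lax operator is constructed in [19]. Miura operators were interpreted as intertwiners, and linked to Calogero–Sutherland operators and qq-characters, in [20]. Recursions of the kind used in Section 4.1 appear in [21]. We derive the undeformed statements that we need directly. The new step is to combine the factorization with the exchange relation, for any number of currents.

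The paper is organized as follows. Section 2 defines the gauge theory observables and their Fourier transform. In Section 3 we factorize a product of Miura operators and move one factor through a vertex operator. Section 4 first recovers the AGT relation, so that it need not be assumed, and then proves the main identity. It continues with the accessory parameters, the decoupling equation, general secondary fields and the four-point case.

## 2 Quantum Seiberg–Witten curve for the $A_r$ quiver

We put

$$
\epsilon_1+\epsilon_2=1,\qquad b^2=\epsilon_1/\epsilon_2,\qquad \hbar=\epsilon_1\epsilon_2=(b+1/b)^{-2}.
$$

The gauge nodes $\alpha=1,\dots,r$ have Coulomb parameters $a_\alpha=(a_{\alpha,1},\dots,a_{\alpha,n})$ and couplings $q_\alpha=z_{\alpha+1}/z_\alpha$. The parameters $a_0,a_{r+1}$ of the two frozen nodes are masses.

We take $\epsilon_1$ and all $a_{\alpha,u}$ generic. Our identities are between formal power series in the $q_\alpha$. Their coefficients are rational in the parameters, so the identities persist wherever these coefficients are finite.

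### 2.1 The instanton measure

Let

$$
S(x)=\frac{(x-\epsilon_1)(x-\epsilon_2)}{x(x-1)}=1+\frac{\hbar}{x-1}-\frac{\hbar}{x}=S(1-x),
\qquad P_a(x)=\prod_{u=1}^n(x-a_u).
\tag{2.1}
$$

Let $\lambda$ be an $n$-tuple of Young diagrams attached to $a$. The box $s=(i,j)$ of the $u$-th diagram has content $\xi_s=a_u+\epsilon_1(i-1)+\epsilon_2(j-1)$. Define

$$
y_\lambda(x)=P_a(x)\prod_{s\in\lambda}S(x-\xi_s)
=\frac{\prod_{s\ \rm addable}(x-\xi_s)}{\prod_{s\ \rm removable}(x-\xi_s-1)} .
\tag{2.2}
$$

For $\lambda,\mu$ attached to $a,a'$, the Nekrasov factor is the polynomial

$$
N_{\lambda\mu}=\prod_{t\in\mu}P_a(\xi_t)\prod_{s\in\lambda}P_{a'}(\xi_s+1)\prod_{s\in\lambda,\,t\in\mu}S(\xi_t-\xi_s).
$$

A fixed point is a collection $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$, with $\lambda_0=\lambda_{r+1}=\emptyset$. Its weight and the gauge theory averages are

$$
Z_{\boldsymbol\lambda}=\prod_{\alpha=1}^r\frac{q_\alpha^{|\lambda_\alpha|}}{N_{\lambda_\alpha\lambda_\alpha}}\prod_{\alpha=0}^rN_{\lambda_\alpha\lambda_{\alpha+1}},\qquad
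Z=\sum_{\boldsymbol\lambda} Z_{\boldsymbol\lambda},\qquad
\langle O\rangle=\frac1Z\sum_{\boldsymbol\lambda} Z_{\boldsymbol\lambda}\,O(\boldsymbol\lambda).
$$

We write $y_\alpha=y_{\lambda_\alpha}$. The chiral observables are defined by the large $x$ expansion

$$
y_\alpha(x)=\sum_{p\ge0}(-1)^pc_{\alpha,p}\,x^{n-p}=x^n\exp\Big(-\sum_{p\ge1}\frac{\operatorname{tr}\phi_\alpha^p}{p\,x^p}\Big).
\tag{2.3}
$$

From the definitions, $N_{\lambda,\mu+t}=y_\lambda(\xi_t)N_{\lambda\mu}$ and $N_{\lambda+s,\mu}=y_\mu(\xi_s+1)N_{\lambda\mu}$. Setting $a'=a+m$ and letting $m\to0$ gives

$$
N_{\lambda+s,\lambda+s}/N_{\lambda\lambda}=\lim_{m\to0}y_\lambda(\xi_s+m)\,y_{\lambda+s}(\xi_s+1-m).
$$

Hence, when a box $s$ of content $\xi$ is added to $\lambda_\alpha$,

$$
Z_{\boldsymbol\lambda+s}\operatorname*{Res}_{x=\xi+1}y_{\lambda_\alpha+s}(x)
=-q_\alpha\,y_{\alpha-1}(\xi)\,y_{\alpha+1}(\xi+1)\,Z_{\boldsymbol\lambda}\operatorname*{Res}_{x=\xi}\frac1{y_{\lambda_\alpha}(x)} .
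\tag{2.4}
$$

Together with $Z_\emptyset=1$, this recursion determines all the weights.

### 2.2 The qq-characters and their Fourier transform

To treat $\nu$ currents we use variables $|\zeta_1|\gg\dots\gg|\zeta_\nu|$ and the Calogero–Sutherland operator

$$
\mathsf h=\sum_i h(\zeta_i\partial_{\zeta_i})+\hbar\sum_{i<j}v_{ij},\qquad
h(x)=\tfrac12x(x-1),\qquad v_{ij}=\sum_{m>0}m\Big(\frac{\zeta_j}{\zeta_i}\Big)^m .
$$

For generic $x\in\mathbb C^\nu$ there is a unique eigenfunction

$$
\Phi_x=\zeta_1^{x_1}\cdots\zeta_\nu^{x_\nu}(1+\dots),\qquad \mathsf h\,\Phi_x=\sum_ih(x_i)\,\Phi_x ,
$$

where the bracket is a power series in the ratios $\zeta_{i+1}/\zeta_i$. Its coefficients are rational in $x$. For $\nu=1$ it is the plane wave $\zeta^x$.

For $B\subset\{1,\dots,\nu\}$, let $1_B$ be the indicator vector, $\bar B$ the complement, and

$$
\psi_B(x)=\prod_{i<j,\ i\in B,\ j\notin B}S(x_i-x_j).
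$$

The elementary symmetric functions act by

$$
e_l(\zeta)\,\Phi_x=\sum_{|B|=l}\psi_{\bar B}(x)\,\Phi_{x+1_B},\qquad
e_l(\zeta^{-1})\,\Phi_x=\sum_{|B|=l}\psi_B(x)\,\Phi_{x-1_B}.
\tag{2.5}
$$

Indeed, take $x_i=\mu_i+\epsilon_1(\nu-i)$ with $\mu$ a partition. Then $\Phi_x$ is $\prod_{i<j}(\zeta_i-\zeta_j)^{\epsilon_1}$ times the monic Jack polynomial of parameter $1/\epsilon_1$, and the first formula is the Pieri rule [22, VI.6, VI.10]. These points are Zariski dense, so the formula holds for generic $x$. The second formula follows on dividing by $e_\nu(\zeta)$.

For each fixed point define operators $\mathsf y_0$ and $\mathsf M_\alpha$ by

$$
\mathsf y_0\Phi_x=\prod_iy_0(x_i)\,\Phi_x,\qquad
\mathsf M_\alpha\Phi_x=\sum_B(-z_\alpha)^{|B|}\,\psi_B(x)\prod_{i\in B}\frac{y_\alpha(x_i)}{y_{\alpha-1}(x_i-1)}\ \Phi_{x-1_B}.
\tag{2.6}
$$

The characters $\chi_l(x)$, $l\in\{0,\dots,r+1\}^\nu$, are the coefficients in

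$$
\mathsf y_0\mathsf M_1\cdots\mathsf M_{r+1}\,\Phi_x=\sum_l(-1)^{l_1+\dots+l_\nu}\chi_l(x)\,\Phi_{x-l}.
\tag{2.7}
$$

For $\nu=1$ this gives

$$
\chi_l(x)=y_0(x-l)\sum_{1\le\alpha_1<\dots<\alpha_l\le r+1}\ \prod_{p=1}^l z_{\alpha_p}\frac{y_{\alpha_p}(x-l+p)}{y_{\alpha_p-1}(x-l+p-1)} .
\tag{2.8}
$$

These are the fundamental qq-characters of [11]. Up to normalization they have the same form as the coefficients of the deformed curve in [7], with the unit shift now equal to $\epsilon_1+\epsilon_2$.

## 3 Toda CFT

### 3.1 Preliminaries

Take $n$ bosons $J_u(z)=\sum_mJ_{u,m}z^{-m}$ with

$$
[J_{u,m},J_{v,l}]=-\hbar\, m\,\delta_{uv}\delta_{m+l,0}.
$$

They act on the Fock space $\mathcal H_a$ with vacuum $|a\rangle$ and $J_{u,0}=a_u$. Put $\varphi_u'=(J_u-n+u)/z$. The Miura operator [23] is

$$
\mathcal D(z)=(z\partial-J_1)\cdots(z\partial-J_n)
=z^n(\partial-\varphi_1')\cdots(\partial-\varphi_n')
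=z^n\sum_{k=0}^nW^{(k)}(z)\,\partial^{\,n-k}.
\tag{3.1}
$$

The currents $W^{(k)}$ generate the product of the Heisenberg algebra $J_m=\sum_uJ_{u,m}$ and the $W_n$ algebra with $c=(n-1)\big(1+n(n+1)(b+1/b)^2\big)$. For generic $a$, the space $\mathcal H_a$ is an irreducible Verma module of this product.

We have $[J_{u,m},-J_u(z)]=\hbar mz^m$ and $[z^m,z\partial]=-mz^m$. Therefore

$$
[\,J_{u,m}+\hbar z^m,\ z\partial-J_u(z)\,]=0,\qquad [\,J_m+\hbar z^m,\ \mathcal D(z)\,]=0.
\tag{3.2}
$$

We write $\mathbf D=\mathcal D(\zeta_1)\cdots\mathcal D(\zeta_\nu)$ and $p_m=\sum_i\zeta_i^m$. By (3.2), $\mathbf D$ commutes with $J_m+\hbar p_m$.

### 3.2 Semi-degenerate and completely degenerate fields

Let $V$ be the primary field of the irreducible module with the highest weight of $e^{\eta\varphi_1/\hbar}$. Its Toda part is the semi-degenerate field of charge $(b+1/b)\eta\,\omega_1$.

Let $\tilde W^{(k)}$ be the currents built from $\varphi_2,\dots,\varphi_n$, with $\tilde W^{(-1)}=\tilde W^{(n)}=0$. Then

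$$
W^{(k)}=\tilde W^{(k)}+\partial\tilde W^{(k-1)}-\varphi_1'\,\tilde W^{(k-1)}.
$$

This is linear in $\varphi_1'$, and $\varphi_1'(z)V(w)\sim-\eta V/(z-w)$. So the product $W^{(k)}(z)V(w)$ has only a simple pole. Its constant term is

$$
W^{(k)}_{-k}V=\tilde W^{(k)}V+(1+\eta)\,(\partial\tilde W^{(k-1)})V-\frac\hbar\eta\,\tilde W^{(k-1)}\partial V .
$$

For $\eta=-\epsilon_1$, which gives the completely degenerate field $V_{-b\omega_1}$, the right side is $\tilde W^{(k)}V+\epsilon_2\partial(\tilde W^{(k-1)}V)$. The following sum then telescopes:

$$
\sum_{k=0}^n(-\epsilon_2\partial)^{n-k}\,W^{(k)}_{-k}V=0\qquad(\eta=-\epsilon_1).
\tag{3.3}
$$

This is the level $n$ null vector in the Miura basis. The simple pole property and (3.3) involve only the W-algebra, so both descend to the irreducible module.

As usual [4,9], $V$ defines a chiral vertex operator $V(w):\mathcal H_{a'}\to\mathcal H_a$ whenever $\eta=\sum_u(a'_u-a_u)$. The simple pole property reads

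$$
(1-w/z)\,[\mathcal D(z),V(w)]=0.
\tag{3.4}
$$

In modes this is $[W^{(k)}_m,V(w)]=w^m[W^{(k)}_0,V(w)]$. By induction on the levels, all matrix elements between W-descendants are polynomials in $a,a'$ times $\langle a|V(w)|a'\rangle$, which is a power of $w$.

The conformal block and the normalized insertions are

$$
\mathcal F=\langle a_0|V_1(z_1)\cdots V_{r+1}(z_{r+1})|a_{r+1}\rangle,\qquad
\langle\!\langle O\rangle\!\rangle=\mathcal F^{-1}\langle a_0|\,O\,V_1\cdots V_{r+1}|a_{r+1}\rangle .
$$

Here $V_\alpha:\mathcal H_{a_\alpha}\to\mathcal H_{a_{\alpha-1}}$ has $\eta_\alpha=c_{\alpha,1}-c_{\alpha-1,1}$.

As in [9], we dress the vertex operator:

$$
A(w)=\Gamma_wV(w),\qquad \Gamma_w=\exp\Big(-\frac1\hbar\sum_{m>0}\frac{w^m}mJ_{-m}\Big),\qquad \Pi_w=\prod_{i=1}^\nu\Big(1-\frac w{\zeta_i}\Big).
$$

The product $\Gamma_w\Pi_w$ is an exponential of the operators $J_{-m}+\hbar p_{-m}$, so it commutes with $\mathbf D$. By (3.4), $V(w)$ commutes with $\Pi_w\mathbf D$. Hence

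$$
\mathbf D\,A(w)\,\Pi_w=\Pi_w\,A(w)\,\mathbf D .
\tag{3.5}
$$

For $\nu=1$ this is the undeformed counterpart of the exchange relation of [17].

### 3.3 Gauss factorization of the Miura operators

We use the cubic integral of motion [9,24], $I=\sum_uI_u-\hbar^{-1}\sum_{u>v}X_{uv}$, where $X_{uv}=\sum_{m>0}mJ_{u,-m}J_{v,m}$ and

$$
I_u=-\frac1{2\hbar}\sum_{l,m>0}\big(J_{u,-l}J_{u,-m}J_{u,l+m}+J_{u,-l-m}J_{u,l}J_{u,m}\big)
-\frac1\hbar\sum_{m>0}\Big(a_u+\frac{m-1}2\Big)J_{u,-m}J_{u,m}.
$$

Put $K_u^\pm(z)=\sum_{m>0}mJ_{u,\mp m}z^{\pm m}$ and $K^\pm=\sum_uK_u^\pm$. We claim that

$$
(H+\mathbf K^+)\,\mathbf D=\mathbf D\,(H+\mathbf K^-),\qquad H=\mathsf h-I,\qquad \mathbf K^\pm=\sum_{m>0}mJ_{\mp m}\,p_{\pm m}.
\tag{3.6}
$$

*One boson.* Drop the index $u$, let $D=z\partial-J$, and let a dot denote $z\,d/dz$. Using $\dot J=K^+-K^-$ we find

$$
\begin{aligned}
{}[h(z\partial),D]&=-\dot J\,z\partial-\tfrac12\ddot J+\tfrac12\dot J,\\
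K^+D-DK^-&=\dot J\,z\partial-\dot K^- -{:}J\dot J{:}\,,\\
-[I,D]&={:}J\dot J{:}+\tfrac12\ddot J+\dot K^--\tfrac12\dot J .
\end{aligned}
$$

The last line is the generating function of $[I,J_{-m}]=\frac m2\sum_l{:}J_{-m-l}J_l{:}+\frac12m(|m|-1)J_{-m}$. The three right sides add up to zero, which is (3.6) for $n=\nu=1$.

*Any $n$.* Let $D_u=z\partial-J_u$ and

$$
H_u=h(z\partial)-I+\sum_{v\le u}K_v^-+\sum_{v>u}K_v^+ .
$$

By (3.2), $D_u$ commutes with $K_v^-+X_{uv}/\hbar$ for $v<u$, and with $K_v^++X_{vu}/\hbar$ for $v>u$. The one-boson identity therefore gives $H_{u-1}D_u=D_uH_u$. Applying this for $u=1,\dots,n$ proves (3.6) for $\nu=1$.

*Any $\nu$.* Let

$$
H^{(j)}=\mathsf h-I+\sum_{i\le j}K^-(\zeta_i)+\sum_{i>j}K^+(\zeta_i).
$$

By (3.2), $\mathcal D(\zeta_j)$ commutes with $K^-(\zeta_i)+\hbar v_{ij}$ for $i<j$, and with $K^+(\zeta_i)+\hbar v_{ji}$ for $i>j$. So $H^{(j-1)}\mathcal D(\zeta_j)=\mathcal D(\zeta_j)H^{(j)}$, and (3.6) follows.

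Now let $x$ range over $x^\circ+\mathbb Z^\nu$ with $x^\circ$ generic, and expand series in $\zeta$ in the basis $\Phi_x$. By *degree* we mean the total degree in the $\zeta_i$. Define $\mathbf L=1+\mathbf L_1+\dots$, of non-negative degrees, and $\mathbf U=1+\dots$, of non-positive degrees, by

$$
[H,\mathbf L]=-\mathbf K^+\mathbf L,\qquad [H,\mathbf U]=\mathbf U\,\mathbf K^- .
\tag{3.7}
$$

A non-zero shift of $x$ changes $\sum_ih(x_i)$ by a non-constant linear function of $x$. Hence $\operatorname{ad}H$ is invertible on all terms that shift $x$. So (3.7) has a unique solution degree by degree, with matrix elements rational in $x$.

For $m>0$, $p_{\pm m}$ is a polynomial in the $e_l(\zeta^{\pm1})$. Together with (2.5) this gives a property that we use below:

$$
\mathbf L^{\pm1}\ \text{never decrease any }x_i,\qquad \mathbf U^{\pm1}\ \text{never increase any }x_i .
\tag{3.8}
$$

The operators $\mathbf D,\mathbf L,\mathbf U$ change the Fock level and the degree by the same amount. Levels are non-negative, so in the products below only finitely many intermediate levels contribute at a fixed degree and fixed external levels.

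By (3.6) and (3.7), $\mathbf Y=\mathbf L^{-1}\mathbf D\,\mathbf U^{-1}$ commutes with $H$, and therefore does not shift $x$. Thus

$$
\mathbf D=\mathbf L\,\mathbf Y\,\mathbf U,\qquad \mathbf Y\,(|v\rangle\Phi_x)=(\mathbf Y(x)|v\rangle)\,\Phi_x .
\tag{3.9}
$$

### 3.4 The diagonal factor

We show that $\mathcal H_a$ has a basis $|\lambda\rangle$, labelled by $n$-tuples of diagrams, in which

$$
\mathbf Y(x)|\lambda\rangle=\prod_{i=1}^\nu y_\lambda(x_i)\,|\lambda\rangle,\qquad
J_{-1}|\lambda\rangle=\sum_{s\ \rm addable}\rho_{\lambda,s}\,|\lambda+s\rangle .
\tag{3.10}
$$

The values of the coefficients $\rho_{\lambda,s}$ will not be needed.

Identify $-J_{u,-m}/\epsilon_1$ with the $m$-th power sum. Then $I_u$ is $a_u$ times the level, plus $-\epsilon_1$ times the Laplace–Beltrami operator. Its eigenvectors are the Jack functions of parameter $-\epsilon_2/\epsilon_1$, with eigenvalues $\sum_s\xi_s$ [22].

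The terms $X_{uv}$ are strictly triangular with respect to the levels of the individual bosons. For generic $a$, different distributions of levels give different eigenvalues. So $I$ is diagonalizable, and we can write

$$
J_{-1}=\sum_\xi J_{-1}^\xi,\qquad [I,J_{-1}^\xi]=\xi J_{-1}^\xi .
$$

Since $h(x+1)-h(x)=x$, equations (3.7) and (2.5) give

$$
\mathbf L_1\Phi_x=-\sum_{\xi,\,i}\frac{J_{-1}^\xi}{x_i-\xi}\prod_{j<i}S(x_j-x_i)\ \Phi_{x+1_{\{i\}}}.
\tag{3.11}
$$

The operator $R=J_{-1}+\hbar p_{-1}$ commutes with $\mathbf D$, so $(\mathbf L^{-1}R\,\mathbf L)\mathbf Y=\mathbf Y(\mathbf UR\,\mathbf U^{-1})$. The degree zero part of this identity is

$$
\big(J_{-1}+\hbar[p_{-1},\mathbf L_1]\big)\mathbf Y=\mathbf YJ_{-1}.
$$

Keep the terms that do not shift $x$. By (2.5) and (3.11), the coefficient of $J_{-1}^\xi$ in the bracket is

$$
1+\hbar\sum_i\left[\frac{\prod_{j\ne i}S(x_j-x_i+1)}{x_i-1-\xi}-\frac{\prod_{j\ne i}S(x_j-x_i)}{x_i-\xi}\right].
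$$

By (2.1), this is the partial fraction expansion in $\xi$ of $\prod_iS(x_i-\xi)$. Hence

$$
\mathbf Y(x)\,J_{-1}^\xi=\prod_iS(x_i-\xi)\ J_{-1}^\xi\,\mathbf Y(x).
\tag{3.12}
$$

On the vacuum, $\langle a|\mathbf Y|a\rangle=\langle a|\mathbf D|a\rangle$. The leading term in the ratios $\zeta_{i+1}/\zeta_i$ comes from vacuum intermediate states. It gives $\mathbf Y(x)|a\rangle=\prod_iP_a(x_i)|a\rangle$.

Put $|\emptyset\rangle=|a\rangle$. For each $\lambda\neq\emptyset$ choose a removable box $s$ and put $|\lambda\rangle=J_{-1}^{\xi_s}|\lambda-s\rangle$. The first formula of (3.10) then follows from (3.12).

To see that these vectors form a basis, send $a$ to infinity in a generic direction. The triangular corrections to the eigenvectors of $I$ have denominators linear in $a$, so they vanish in the limit. By the Pieri rule, multiplication by the first power sum adds each addable box with a non-zero coefficient, and these boxes have distinct contents. So $|\lambda\rangle$ tends to a non-zero multiple of the product of Jack functions labelled by $\lambda$. The vectors are therefore a basis for generic $a$.

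Finally, suppose that $|\kappa\rangle$ occurs in $J_{-1}^\xi|\lambda\rangle$. Then (3.12) with $\nu=1$ gives $y_\kappa(x)=S(x-\xi)y_\lambda(x)$. Since $\log S(x)=\hbar x^{-2}+\dots$, the large $x$ expansion of $\prod_sS(x-\xi_s)$ determines all power sums of the $\xi_s$, and hence the contents themselves. So $\kappa=\lambda+s$ with $\xi_s=\xi$. This completes the proof of (3.10).

### 3.5 Moving $\mathbf U$ through a vertex operator

Let $\langle\lambda|$ be the dual basis, $A_{\lambda\mu}=\langle\lambda|A(w)|\mu\rangle$, and $M=\mathbf U\,A\,\Pi_w\,\mathbf U^{-1}$. The central fact is that

$$
\langle\lambda|M|\mu\rangle\,\Phi_x=A_{\lambda\mu}\sum_B(-w)^{|B|}\,\psi_B(x)\prod_{i\in B}\frac{y_\mu(x_i)}{y_\lambda(x_i-1)}\ \Phi_{x-1_B}.
\tag{3.13}
$$

To prove it, insert (3.9) into (3.5). This gives two expressions for $M$:

$$
M=\mathbf U\,A\,\Pi_w\,\mathbf U^{-1}=\mathbf Y^{-1}\mathbf L^{-1}\,\Pi_wA\,\mathbf L\,\mathbf Y .
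\tag{3.14}
$$

The factor $\Pi_w=\sum_l(-w)^le_l(\zeta^{-1})$ lowers each $x_i$ by $0$ or $1$. By (3.8), the first expression never increases an $x_i$, and the second never lowers one by more than $1$. Hence $M=\sum_BM_B$, where $M_B$ shifts $x$ by $-1_B$.

The term $M_\emptyset=A$ is the highest degree term of the first expression. The term with $B=\{1,\dots,\nu\}$ is the lowest degree term of the second:

$$
(-w)^\nu\,\mathbf Y^{-1}(\zeta_1\cdots\zeta_\nu)^{-1}A\,\mathbf Y .
$$

By (3.10), both agree with (3.13).

We reduce a general $B$ to the second of these cases. On operators that never increase any $x_j$, let $\tau$ discard all terms that change some $x_j$ with $j\notin B$. The map $\tau$ is an algebra homomorphism. Rescale the basis:

$$
\tilde\Phi_x=\Phi_x\prod_{i<j,\ i\in B,\ j\notin B}\gamma(x_i-x_j),
$$

where $\gamma$ is any non-vanishing solution of $\gamma(t-1)=S(t)\gamma(t)$ on the relevant cosets of $\mathbb Z$.

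This rescaling cancels all the factors in $\tau(e_l(\zeta^{-1}))$ that involve an $x_j$ with $j\notin B$. In the new basis, $\tau(e_l(\zeta^{-1}))$ is therefore given by (2.5) for the $|B|$ variables $x_i$, $i\in B$. It follows that $\tau(\Pi_w)$ and $\tau(\mathbf K^-)$ are the corresponding operators for $|B|$ currents.

The remaining variables only add a constant to $H$. By the uniqueness in (3.7), $\tau(\mathbf U)$ is also the operator for $|B|$ currents, and then so is $\tau(M)$. Its lowest degree term is $M_B$, which we have just computed. Returning to the basis $\Phi_x$ multiplies it by $\psi_B(x)$. This proves (3.13).

## 4 Comparison with the gauge theory

### 4.1 Recovering the AGT relation

Take $\nu=1$. The degree zero part of (3.14) is

$$
\mathbf YA=\big(A+w\,\mathbf L_1\zeta^{-1}A-w\,\zeta^{-1}A\,\mathbf L_1\big)\mathbf Y .
$$

By (3.10) and (3.11), its matrix elements are

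$$
\Big(\frac{y_\lambda(x)}{y_\mu(x)}-1\Big)A_{\lambda\mu}
=w\sum_{t}\frac{\rho_{\mu,t}\,A_{\lambda,\mu+t}}{x-\xi_t}-w\sum_{s}\frac{\rho_{\lambda-s,s}\,A_{\lambda-s,\mu}}{x-1-\xi_s}.
$$

All the poles on the right are distinct. Taking residues gives

$$
w\rho_{\mu,t}\,A_{\lambda,\mu+t}=y_\lambda(\xi_t)\,A_{\lambda\mu}\operatorname*{Res}_{\xi_t}\frac1{y_\mu},\qquad
A_{\lambda+s,\mu}\operatorname*{Res}_{\xi_s+1}y_{\lambda+s}=-w\rho_{\lambda,s}\,y_\mu(\xi_s+1)\,A_{\lambda\mu}.
\tag{4.1}
$$

Let $A_\alpha=\Gamma_{z_\alpha}V_\alpha(z_\alpha)$, and add a box to $\lambda_\alpha$ in the product $\prod_\beta(A_\beta)_{\lambda_{\beta-1}\lambda_\beta}$. Apply the second relation of (4.1) to $A_{\alpha+1}$, and then the first to $A_\alpha$. The coefficient $\rho$ drops out, and what remains is exactly the recursion (2.4). Therefore

$$
\prod_{\alpha=1}^{r+1}(A_\alpha)_{\lambda_{\alpha-1}\lambda_\alpha}=\mathcal F_0\,Z_{\boldsymbol\lambda},\qquad \mathcal F_0=\prod_{\alpha=1}^{r+1}\langle a_{\alpha-1}|V_\alpha|a_\alpha\rangle .
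\tag{4.2}
$$

From $[J_m,V_\beta]=-\eta_\beta z_\beta^mV_\beta$ we also have

$$
A_1\cdots A_{r+1}=g\,\prod_\alpha\Gamma_{z_\alpha}\cdot V_1\cdots V_{r+1},\qquad g=\prod_{\beta<\alpha}(1-z_\alpha/z_\beta)^{\eta_\beta/\hbar}.
\tag{4.3}
$$

Since $\langle a_0|\Gamma_w=\langle a_0|$, summing (4.2) over the fixed points gives the known AGT relation

$$
g\,\mathcal F=\mathcal F_0\,Z .
\tag{4.4}
$$

### 4.2 From the qq-characters to the current correlators

We evaluate in two ways the expression

$$
\langle a_0|\,\mathbf D\ A_1\Pi_{z_1}\cdots A_{r+1}\Pi_{z_{r+1}}\,|a_{r+1}\rangle .
\tag{4.5}
$$

First use (4.3) and commute each $\Gamma_{z_\alpha}\Pi_{z_\alpha}$ to the left through $\mathbf D$. The result is $g\mathcal F\,\prod_\alpha\Pi_{z_\alpha}\cdot\langle\!\langle\mathbf D\rangle\!\rangle$.

Alternatively, write $\langle a_0|\mathbf D=\mathsf y_0\langle a_0|\mathbf U$. Move $\mathbf U$ to the right by means of $\mathbf UA\Pi=M\mathbf U$, until it acts as the identity on $|a_{r+1}\rangle$. Insert the basis $|\lambda_\alpha\rangle$ in each channel. By (3.13), (2.6) and (4.2), the result is $\mathcal F_0Z\,\langle\mathsf y_0\mathsf M_1\cdots\mathsf M_{r+1}\rangle$.

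Dividing by (4.4) gives our main result. *For all $n$, $r$ and $\nu$,*

$$
\boxed{\ \prod_{i=1}^\nu\prod_{\alpha=1}^{r+1}\Big(1-\frac{z_\alpha}{\zeta_i}\Big)\,
\big\langle\!\big\langle\mathcal D(\zeta_1)\cdots\mathcal D(\zeta_\nu)\big\rangle\!\big\rangle\,\Phi_x
=\sum_{l\in\{0,\dots,r+1\}^\nu}(-1)^{l_1+\dots+l_\nu}\,\langle\chi_l(x)\rangle\,\Phi_{x-l}\ }
\tag{4.6}
$$

For $\nu=1$ the left side is $\zeta^x$ times a polynomial in $x$ of degree $n$. This reproves the regularity of $\langle\chi_l(x)\rangle$ [11] and gives (1.1).

To compare with [7] we remove the Heisenberg field $\bar\varphi=\frac1n\sum_u\varphi_u$. The Toda currents are the coefficients of $\mathcal T={:}\prod_u(\partial-\varphi_u'+\bar\varphi'){:}$. By Wick's theorem, in a single insertion of $\mathcal D$ the field $\bar\varphi'$ may be replaced by its classical value $f'/f$, where

$$
f=z^{\,c_{r+1,1}/n-(n-1)/2}\prod_\alpha(z-z_\alpha)^{-\eta_\alpha/n}.
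$$

Thus $\langle\!\langle\mathcal D\rangle\!\rangle=z^nf\,\langle\!\langle\mathcal T\rangle\!\rangle f^{-1}$. Taking the formal transpose of (1.1), we get

$$
\sum_{l=0}^{r+1}\langle\chi_l\rangle(-z\partial_z)\,(-z)^{-l}
=zf^{-1}\circ\langle\!\langle\mathcal T\rangle\!\rangle^{t}\circ z^{n-1}f\prod_\alpha\Big(1-\frac{z_\alpha}z\Big).
\tag{4.7}
$$

The left side has the form of the Fourier transformed curve of [7]. The last factor on the right is precisely the change of unknown function made there. The identification of the two differential operators in [7] therefore holds exactly at finite $b$.

### 4.3 Accessory parameters and the null vector decoupling equation

Put $w^{(k)}(z)=\langle\!\langle W^{(k)}(z)\rangle\!\rangle$. By (3.1),

$$
\langle\!\langle\mathcal D\rangle\!\rangle z^x=z^x\sum_kz^kw^{(k)}(z)\,x(x-1)\cdots(x-n+k+1).
$$

Let $\Delta F(x)=F(x+1)-F(x)$. Newton's interpolation formula applied to (1.1) gives

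$$
w^{(k)}(z)=\frac{z^{-k}}{(n-k)!\,\prod_\alpha(1-z_\alpha/z)}\sum_{l=0}^{r+1}(-z)^{-l}\,\Delta^{n-k}\langle\chi_l\rangle(0).
\tag{4.8}
$$

The residue at $z_\alpha$ is the normalized block in which $V_\alpha$ is replaced by $W^{(k)}_{1-k}V_\alpha$. These residues are the quantum accessory parameters in the Miura basis:

$$
\big\langle\!\big\langle W^{(k)}_{1-k}V_\alpha\big\rangle\!\big\rangle
=\frac{z_\alpha^{1-k}}{(n-k)!\,\prod_{\beta\ne\alpha}(1-z_\beta/z_\alpha)}\sum_{l=0}^{r+1}(-z_\alpha)^{-l}\,\Delta^{n-k}\langle\chi_l\rangle(0).
\tag{4.9}
$$

Since $\langle\chi_l\rangle$ is a polynomial, it can be read off from the large $x$ expansion (2.3). So the right side involves only monomials in the $\operatorname{tr}\phi_\beta^p$ of total degree at most $k$.

Now specialize to $a_\alpha=a_{\alpha-1}-(\epsilon_1,0,\dots,0)$. Both sides of (4.8) are regular there, because their denominators involve only differences of parameters within one node. By the uniqueness following (3.4), $V_\alpha$ becomes the free field exponential with $\eta=-\epsilon_1$. Inserting (3.3) into the block gives

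$$
\sum_{k=0}^n\Big(-\epsilon_2\frac{\partial}{\partial z_\alpha}\Big)^{n-k}
\left[\frac{\mathcal F_0Z}{g}\oint_{z_\alpha}\frac{dz}{2\pi i}\,\frac{w^{(k)}(z)}{z-z_\alpha}\right]=0 .
\tag{4.10}
$$

This is the exact decoupling equation for all $n$ and $r$. By (4.8), every term in it is a gauge theory quantity. For $n\ge3$ it contains higher chiral correlators, so in general it is not an equation for $Z$ alone.

### 4.4 Arbitrary secondary fields

Let $\mathcal R$ be the ring generated by $z_\alpha^{\pm1}$ and $(z_\alpha-z_\beta)^{-1}$. Its constants may depend on $\hbar$ and on the masses $a_0,a_{r+1},\eta_\alpha$, but not on the intermediate Toda momenta. We prove the following statement.

*Every block with arbitrary secondary fields at the $r+3$ points, divided by $\mathcal F$, is a finite $\mathcal R$-linear combination of chiral correlators $\langle\operatorname{tr}\phi_{\alpha_1}^{p_1}\cdots\operatorname{tr}\phi_{\alpha_m}^{p_m}\rangle$. Conversely, every such correlator is a finite $\mathcal R$-linear combination of these normalized blocks.*

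Let $\mathcal B$ be the $\mathcal R$-span of the normalized blocks. Heisenberg descendants only contribute factors in $\mathcal R$, so the $W_n$ descendants alone have the same span.

Let $\mathcal P$ be the differential operator on the left of (4.6), and write $\mathcal P\zeta^x=\sum_{m\in\mathbb Z^\nu}\mathcal P_m(x)\zeta^{x+m}$. The coefficients of the polynomials $\mathcal P_m$ are combinations of blocks with secondary fields at infinity, so they lie in $\mathcal B$.

Taken over all $\nu$, they also span $\mathcal B$. Indeed, any block with secondary fields is an iterated Laurent coefficient of a current correlator. The poles of such a correlator are simple at $\zeta_i=z_\alpha$, of order at most $2n$ at $\zeta_i=\zeta_j$, and of bounded order at $0$ and $\infty$. Hence $\prod_{i<j}(1-\zeta_j/\zeta_i)^{2n}\,\mathcal P$ has Laurent polynomial coefficients, which are determined by finitely many $\mathcal P_m$.

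The bases $\zeta^x$ and $\Phi_x$ are related by a unitriangular matrix. Its entries are rational in $x$ and otherwise depend only on $\hbar$. By (4.6), each $\mathcal P_m$ is therefore a finite combination of the $\langle\chi_l\rangle$ at shifted arguments, with coefficients of this kind, and conversely. Expand these relations for $|x_1|\gg\dots\gg|x_\nu|\gg1$. It follows that $\mathcal B$ is spanned by the averages of the Laurent coefficients of the $\chi_l(x)$, for all $\nu$ and $l$.

These coefficients are polynomials over $\mathcal R$ in the $c_{\alpha,p}$, or equivalently in the $\operatorname{tr}\phi_\alpha^p$. This proves the first half of the statement. For the converse we show that they span the whole polynomial ring.

Give weight $p$ to $c_{\alpha,p}$ for $1\le\alpha\le r$, weight $1$ to each $x_i$, and weight $0$ to all other parameters. Shifts of arguments and the factors $S$ then affect only terms of lower weight. So the top weight part of $\chi_l(x)$ is $\prod_i\bar\chi_{l_i}(x_i)$, where

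$$
\bar\chi_j(x)=x^n\,e_j\Big(z_1\frac{y_1}{x^n},\,z_2\frac{y_2}{y_1},\dots,z_{r+1}\frac{x^n}{y_r}\Big)=\sum_{p\ge0}(-1)^pu_{j,p}\,x^{n-p}.
$$

Thus every monomial in the $u_{j,p}$ is the top weight part of a Laurent coefficient of some $\chi_l$. For $1\le j\le r$ and $p\ge1$,

$$
u_{j,p}=\sum_{\alpha=1}^rC_{j\alpha}\,c_{\alpha,p}+(\text{a polynomial in the }c_{\beta,p'},\ p'<p),
$$

where $C_{j\alpha}=(z_\alpha\partial_{z_\alpha}-z_{\alpha+1}\partial_{z_{\alpha+1}})\,e_j(z_1,\dots,z_{r+1})$.

The Jacobian of $e_1,\dots,e_{r+1}$ with respect to the $\log z_\alpha$ is $\pm e_{r+1}\prod_{\alpha<\beta}(z_\alpha-z_\beta)$. The $r$ vector fields in $C$ annihilate $e_{r+1}$, while $z_{r+1}\partial_{z_{r+1}}e_{r+1}=e_{r+1}$. Hence

$$
\det C=\pm\prod_{\alpha<\beta}(z_\alpha-z_\beta),
$$

which is invertible in $\mathcal R$. So the $u_{j,p}$ generate $\mathcal R[c_{\alpha,p}]$, and induction on the weight finishes the proof.

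### 4.5 Four-point blocks and the theory with $2n$ hypermultiplets

Take $r=1$, $z_1=1$, $z_2=q$, and shift $x$ so that $c_{1,1}=0$. With $\Lambda(x)=q\,y_0(x-1)y_2(x)/y_1(x-1)$, the characters are

$$
\chi_0=y_0,\qquad \chi_1=y_1+\Lambda,\qquad \chi_2=q\,y_2 .
$$

Write $\langle\chi_1\rangle-qy_0-y_2=\sum_{p\ge1}d_p\,x^{n-p}$. Then (4.9) becomes

$$
\big\langle\!\big\langle W^{(k)}_{1-k}V_2\big\rangle\!\big\rangle=\frac{q^{1-k}}{1-q}\sum_{p=1}^k\left\{{n-p\atop n-k}\right\}d_p ,
\tag{4.11}
$$

where the braces are Stirling numbers of the second kind. The first coefficients are

$$
\begin{aligned}
d_1&=(1-q)\,c_{2,1},\\
d_2&=(1-q)\big(\langle c_{1,2}\rangle-c_{2,2}\big)+q\,c_{0,1}(c_{2,1}-1),\\
d_3&=(1-q)\big(c_{2,3}-\langle c_{1,3}\rangle\big)\\
&\quad+q\big[(c_{0,1}+c_{2,1}-2)\langle c_{1,2}\rangle+(2-c_{2,1})c_{0,2}+c_{0,1}(c_{2,1}-c_{2,2}-1)\big],
\end{aligned}
$$

with $c_{1,2}=-\frac12\operatorname{tr}\phi^2$ and $c_{1,3}=\frac13\operatorname{tr}\phi^3$.

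Up to spin 3 these relations are linear in the chiral observables. At spin 4, $d_4$ contains $q\langle c_{1,2}^2\rangle$. Since $c_{1,2}$ equals $\hbar|\lambda_1|$ plus a constant,

$$
\langle c_{1,2}^2\rangle=\langle c_{1,2}\rangle^2+\hbar^2(q\partial_q)^2\log Z .
$$

The last term is the first correction that semiclassical factorization misses.

For two currents, the middle coefficient in (4.6) is

$$
\chi_{(1,1)}=y_1(x_1)y_1(x_2)+S(x_1-x_2)\Lambda(x_1)y_1(x_2)+S(x_2-x_1)y_1(x_1)\Lambda(x_2)+\Lambda(x_1)\Lambda(x_2).
$$

This is the weight two qq-character of the $A_1$ quiver [11].

## Conclusion

For all $n$ and $r$ and generic $b$ we have shown the following.

- The Fourier transform of the fundamental qq-characters is the expectation value of the quantum Miura operator, eqs. (1.1) and (4.7). This gives the accessory parameters of all spins (4.9) and the exact decoupling equation (4.10).
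- The correlator of any number of Miura operators acts on Calogero–Sutherland wave functions as an explicit difference operator built from gauge theory averages, eq. (4.6).
- Normalized blocks with arbitrary secondary fields and multi-trace chiral correlators have the same span, with coefficients independent of the intermediate momenta.

These statements hold to all orders in the instanton expansion for linear quivers. We have not addressed convergence, the monodromy problem discussed in [7], or circular quivers.

## References

[1] N. Seiberg and E. Witten, hep-th/9407087.

[2] N. Nekrasov, *Seiberg–Witten prepotential from instanton counting*, hep-th/0206161.

[3] L. F. Alday, D. Gaiotto and Y. Tachikawa, arXiv:0906.3219.

[4] N. Wyllard, arXiv:0907.2189.

[5] N. Nekrasov and S. Shatashvili, arXiv:0908.4052.

[6] R. Poghossian, *Deforming SW curve*, arXiv:1006.4822; F. Fucito, J. F. Morales and D. Ricci Pacifici, arXiv:1210.3580; N. Nekrasov, V. Pestun and S. Shatashvili, arXiv:1312.6689.

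[7] R. Poghossian, *Deformed SW curve and the null vector decoupling equation in Toda field theory*, arXiv:1601.05096.

[8] A. Mironov, A. Morozov, Y. Zenkevich and A. Zotov, *Spectral duality in integrable systems from AGT conjecture*, arXiv:1204.0913.

[9] V. Alba, V. Fateev, A. Litvinov and G. Tarnopolsky, arXiv:1012.1312; V. Fateev and A. Litvinov, *Integrable structure, W-symmetry and AGT relation*, arXiv:1109.4042.

[10] A. Neguţ, *The q-AGT-W relations via shuffle algebras*, arXiv:1608.08613.

[11] N. Nekrasov, *BPS/CFT correspondence: non-perturbative Dyson–Schwinger equations and qq-characters*, arXiv:1512.05388.

[12] T. Kimura and V. Pestun, *Quiver W-algebras*, arXiv:1512.08533; F. Nieri and Y. Zenkevich, arXiv:1912.09969.

[13] G. Poghosyan and R. Poghossian, arXiv:1602.02772; S. Jeong and X. Zhang, arXiv:1710.06970; N. Nekrasov, arXiv:1711.11582.

[14] S. Jeong and N. Nekrasov, *Opers, surface defects, and Yang-Yang functional*, arXiv:1806.08270.

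[15] F. Fucito, J. F. Morales and R. Poghossian, *Wilson loops and chiral correlators on squashed spheres*, arXiv:1507.05426.

[16] V. Mitev and E. Pomoni, arXiv:1703.00736.

[17] A. Neguţ, *AGT relations for sheaves on surfaces*, arXiv:1711.00390.

[18] M. Nazarov and E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, arXiv:1309.6464.

[19] R. Mickler, *Nazarov–Sklyanin Lax operators at higher rank*, arXiv:2611.20373.

[20] D. Gaiotto and M. Rapčák, arXiv:2012.04118; D. Gaiotto, M. Rapčák and Y. Zhou, arXiv:2309.16929; N. Haouzi and S. Jeong, arXiv:2407.15990.

[21] J.-E. Bourgine, Y. Matsuo and H. Zhang, arXiv:1512.02492.

[22] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995; R. Stanley, Adv. Math. 77 (1989) 76.

[23] V. Fateev and S. Lukyanov, Int. J. Mod. Phys. A 3 (1988) 507.

[24] D. Maulik and A. Okounkov, arXiv:1211.1287; A. Morozov and A. Smirnov, arXiv:1307.2576.
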